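\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Homeomorphic function spaces over compacta]
{Homeomorphic function spaces over compacta need not be uniformly homeomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_p(X)$ be the space of continuous real functions on $X$ with the pointwise topology. We construct a one-dimensional metrizable continuum $X$ such that all finite powers of $C_p(X)$ are homeomorphic, but no two of them are uniformly homeomorphic. Thus the topological and the uniform classifications of function spaces over metrizable compacta are different, and they differ in the lowest possible dimension. Moreover, one topological type contains continuum many uniform types. They are distinguished by a real-valued multiplicity which can be read from the supports of uniformly continuous maps. The homeomorphisms come from a general absorption theorem: if $A,D_1,D_2,\dots$ are metrizable compacta and every point of $A$ is covered infinitely often by finitely many copies of $D_1$, finitely many copies of $D_2$, and so on, then $c_0\times\prod_kC_p(D_k)$ is homeomorphic to its product with $C_p(A)$.
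\end{abstract}

\maketitle

\section{Introduction}

All spaces are Tychonoff, and a {\em compactum} is a non-empty compact metrizable space. We write $C_p(X)$ for the space of continuous real functions on $X$ with the topology of pointwise convergence, and $\|\cdot\|$ for the supremum norm. The space $c_0$ of null sequences always has the topology inherited from $\R^{\N}$. Two spaces are {\em $l$-equivalent}, {\em $u$-equivalent} or {\em $t$-equivalent} if their function spaces are linearly homeomorphic, uniformly homeomorphic or homeomorphic, respectively. The symbols $\cong$ and $\approx$ denote linear homeomorphism and homeomorphism. Our general reference is \cite{vM}.

Linear and uniformly continuous maps between function spaces have finite supports, and this is the origin of most known invariants of the first two relations. Supports were used by Pestov \cite{Pe} and Gul'ko \cite{Gu2} to prove that $l$-equivalence and $u$-equivalence preserve dimension. More recently, Valov \cite{Va} showed that $\dim Y\leq m\cdot\dim X$ whenever some linear continuous surjection $C_p(X)\to C_p(Y)$ has supports of size at most $m$. A basic question behind these results is how much of the information carried by supports depends only on the topology of $C_p(X)$.

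The three relations are known to be different. By Gul'ko \cite{Gu1}, all countably infinite compacta are $u$-equivalent, although they are not all $l$-equivalent \cite{BG}. By Gul'ko and Khmyleva \cite{GK}, $[0,1]$ and $\R$ are $t$-equivalent, although $u$-equivalence preserves compactness \cite{Us}. The second example depends on a non-compact space, and the known classifications of compact spaces give the same answer for $t$-equivalence and for $u$-equivalence. This is so for compact ordinals \cite{GGK}. It is also so for zero-dimensional compacta, by \cite{Gu1} and because the uncountable ones are all $l$-equivalent \cite{BG}. As far as we know, it has been open whether $t$-equivalent compacta are always $u$-equivalent. We show that they are not.

\begin{thm}\label{main}
There is a one-dimensional metrizable continuum $X$ such that $C_p(X)^n\approx C_p(X)^{\N}$ for every $n\geq1$, while $C_p(X)^m$ and $C_p(X)^n$ are not uniformly homeomorphic for $m\neq n$. In particular, the compacta $X$ and $X\oplus X$ are $t$-equivalent but not $u$-equivalent.
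\end{thm}

By the results just quoted, there is no such pair of zero-dimensional compacta. Theorem \ref{main} also bears on Arhangel'skii's problem of comparing $C_p(X)$ with its square, see \cite{KM}. Pol \cite{Po} proved that these spaces are not linearly homeomorphic for a Cook continuum $X$, and van Mill, Pelant and Pol \cite{MPP} proved that they are not uniformly homeomorphic. Our theorem shows that the uniform and the topological versions of the problem can have opposite answers for the same continuum.

The next theorem measures the size of the gap. Let $\Delta$ be the Cantor set. A map is {\em piecewise continuous} if its domain is covered by countably many closed sets on each of which it is continuous.

\begin{thm}\label{family}
To every continuous function $\varphi:\Delta\to[0,1]$ one can assign a one-dimensional compactum $X_\varphi$ so that all the spaces $C_p(X_\varphi)$ are homeomorphic and the following conditions are equivalent:
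\begin{itemize}
\item[(a)] $\psi\leq\varphi$;
\item[(b)] there is a linear continuous surjection $C_p(X_\varphi)\to C_p(X_\psi)$;
\item[(c)] there is a uniformly continuous map $C_p(X_\varphi)\to C_p(X_\psi)$ with a continuous right inverse;
\item[(d)] there is a piecewise continuous injection $X_\psi\to X_\varphi$.
\end{itemize}
\end{thm}

Taking the functions $\varphi_t$, $t\in[0,1]$, equal to $t$ on one half of $\Delta$ and to $1-t$ on the other, we obtain:

\begin{cor}
There are continuum many $t$-equivalent one-dimensional compacta such that, for any two of them and in either direction, there is no uniformly continuous homeomorphism and no linear continuous surjection between their function spaces, and no piecewise continuous injection between the compacta.
\end{cor}

The homeomorphisms are provided by the following theorem.

\begin{thm}\label{absorb}
Let $A,D_1,D_2,\dots$ be compacta, and for each $k$ let $\mathcal E_k$ be a non-empty finite family of embeddings $D_k\to A$. Suppose that every point of $A$ lies in $\bigcup_{e\in\mathcal E_k}e(D_k)$ for infinitely many $k$. Then
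$$C_p(A)\times c_0\times\prod_kC_p(D_k)\approx c_0\times\prod_kC_p(D_k).$$
\end{thm}

No bound on $|\mathcal E_k|$ is required. The reason is that a single real number can bound the error of an approximation at any finite number of points at once. A homeomorphism can make use of this, whereas a uniform homeomorphism has to keep count of the points.

Section 2 contains the construction of the compacta and the uniform invariant. It uses Gul'ko's supports \cite{Gu2,MP}, and the counting on Cook continua follows the idea of \cite{Po,MPP}. Section 3 gives a version with parameters of the uniqueness theorem for absorbing sets \cite{BM,DMM}. The three theorems are proved in Section 4. The idea of absorbing a space by recording a sequence of approximations to its points goes back to Toru\'nczyk \cite{To}.

\section{Cook continua and supports of uniformly continuous maps}

We need three known facts.
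\begin{itemize}
\item[(2.1)] If $F$ is a non-empty closed subset of a compact metric space $(A,\rho)$, there is a linear extension operator $\Lambda_F:C(F)\to C(A)$ with the following property: $\Lambda_Fg(x)$ is a finite convex combination of values $g(x')$ with $x'\in F$ and $\rho(x,x')\leq3\rho(x,F)$, where the points $x'$ and the coefficients depend only on $x$. This is Dugundji's formula, see \cite{vM}. In particular, $C_p(A)\cong C_p(F)\times\{f\in C_p(A):f|F=0\}$.
\item[(2.2)] Every non-empty open subset of a non-degenerate continuum contains a non-degenerate continuum.
\item[(2.3)] There is a one-dimensional metrizable continuum such that every continuous map of a subcontinuum into it is either constant or the inclusion (a {\em Cook continuum}), see \cite{Co,Ma}.
\end{itemize}
Fix pairwise disjoint non-degenerate subcontinua $C_1,C_2,\dots$ of this continuum. If $C\subset C_n$ is a continuum, a continuous map $C\to C_m$ is constant unless $m=n$ and the map is the inclusion.

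Let $X$ and $Y$ be compacta. We write $Y\prec X$ if there are closed sets $Y_i$, $i\in\N$, covering $Y$ and finite, possibly empty, families $\Phi_i$ of continuous maps $Y_i\to X$ such that
\begin{equation}\label{hall}\tag{H}
\Big|\bigcup_{j\leq n}\{\phi(y_j):\phi\in\Phi_{i_j}\}\Big|\geq n
\end{equation}
for any distinct points $y_1\in Y_{i_1},\dots,y_n\in Y_{i_n}$. Clearly, $Y\prec X$ if there is a piecewise continuous injection $Y\to X$.

\begin{pro}\label{supports}
Let $X,Y$ be compacta and let $T:C_p(X)\to C_p(Y)$ be uniformly continuous. If $T$ has a continuous right inverse, or $T$ is a linear surjection, then $Y\prec X$.
\end{pro}

\begin{proof}
Following Gul'ko, for $y\in Y$ and a finite set $K\subset X$ put
$$a(y,K)=\sup\{|Tf(y)-Tg(y)|:|f(x)-g(x)|<1\text{ for all }x\in K\}.$$
For each $y$ there are $K$ and $n$ such that $|Tf(y)-Tg(y)|\leq1$ whenever $|f-g|<1/n$ on $K$. Dividing the segment from $f$ to $g$ into $n$ parts, we get $a(y,K)\leq n$. Moreover,
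$$a(y,K\cap K')\leq a(y,K)+a(y,K'),$$
as one sees by comparing $f$ and $g$ with a function equal to $f$ on $K$ and to $g$ on $K'\setminus K$.

For integers $k\geq0$ and $p\geq1$ the set
$$R_{k,p}=\{(y,x_1,\dots,x_k):a(y,\{x_1,\dots,x_k\})\leq p\}$$
is closed in $Y\times X^k$. Let $Y_{k,p}$ be its projection to $Y$, and let $Y_{-1,p}=\varnothing$. Consider the compact sets $R=R_{k,p}\cap(H\times V_1\times\dots\times V_k)$. Here $H$ runs through a countable family of compact sets with union $Y\setminus Y_{k-1,2p}$, and $V_1,\dots,V_k$ are pairwise disjoint closures of members of a countable base of $X$. Every $y$ lies in the projection of some such $R$: take for $k$ the least size of a set $K$ with $a(y,K)<\infty$. Two points of $R$ over the same $y$ would give two different $k$-element sets, and their intersection would witness $y\in Y_{k-1,2p}$. So $R$ is the graph of a continuous map from a closed subset of $Y$ to $X^k$. We take these subsets as the $Y_i$ and the coordinates of these maps as the families $\Phi_i$.

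Let $F=\{y_1,\dots,y_n\}$ and let $K$ be the union in (H). Then $a(y,K)<\infty$ for all $y\in F$. Under either hypothesis on $T$ there is a continuous map $\ell:\R^F\to C_p(X)$ with $T\ell(v)|F=v$. If $|K|<n$, the Borsuk--Ulam theorem gives on every sphere centered at $0$ a point $v$ with $\ell(v)|K=\ell(-v)|K$. Then $2|v(y)|\leq a(y,K)$ for all $y\in F$, which is impossible on a large sphere.
\end{proof}

We now construct the compacta. Let $q_1,q_2,\dots$ be distinct points forming a dense subset of $\Delta$. For each $n$ split $\Delta\setminus\{q_n\}$ into a sequence of non-empty clopen subsets of $\Delta$ converging to $q_n$. Let $\gamma_n:\Delta\setminus\{q_n\}\to C_n$ be constant on each of these sets and have dense range. Put
$$B=\Big\{(t,(c_n))\in\Delta\times\prod_nC_n:c_n=\gamma_n(t)\text{ whenever }t\neq q_n\Big\},$$
and let $\pi:B\to\Delta$ be the projection. The space $B$ is compact, $\pi^{-1}(q_n)$ is a copy of $C_n$, and all other fibers are points. Every point of $C_n$ is a limit of values $\gamma_n(t)$ with $t\to q_n$ and $t\notin\{q_1,q_2,\dots\}$, so the one-point fibers are dense in $B$. Since $\pi$ is closed, we obtain:
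\begin{itemize}
\item[(2.4)] Every non-empty open subset of $B$ contains $\pi^{-1}(q_n)$ for infinitely many $n$.
\end{itemize}

For each $l\geq1$ partition $\Delta\setminus\{q_1,\dots,q_l\}$ into non-empty clopen subsets of $\Delta$. List the members of all these partitions as $U_1,U_2,\dots$, and let $l(i)$ be the number of the partition from which $U_i$ is taken. The point $q_n$ lies in one member of each of the first $n-1$ partitions and in no other. Every other point of $\Delta$ lies in one member of each partition. Define
$$Z=\{(b,x)\in B\times\{0,1\}^{\N}:x_i=1\text{ implies }\pi(b)\in U_i\}.$$
There is a continuous retraction $\kappa:B\times\{0,1\}^{\N}\to Z$, which replaces $x_i$ by $0$ whenever $\pi(b)\notin U_i$. Let $\mu_b$ be the image of the Haar probability measure of $\{0,1\}^{\N}$ under $x\mapsto\kappa(b,x)$. For a continuous $\varphi:\Delta\to[0,1]$ put
$$F_\varphi=\Big\{(b,x)\in Z:\sum_ix_i2^{-l(i)}\leq\varphi(\pi(b))\Big\}.$$
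The sum is lower semi-continuous, so $F_\varphi$ is closed. Note that $F_1=Z$. The following properties are immediate.
\begin{itemize}
\item[(2.5)] For closed $F\subset Z$ the function $b\mapsto\mu_b(F)$ is upper semi-continuous, because $\kappa^{-1}(F)$ is closed.
\item[(2.6)] The part of $Z$ over $q_n$ consists of $2^{n-1}$ copies of $C_n$. For $\pi(b)=q_n$ the measure $\mu_b$ gives mass $2^{1-n}$ to each of the points over $b$. All other components of $Z$ are points.
\item[(2.7)] $F_\varphi$ is a union of components of $Z$, of which at most $2^{n-1}\varphi(q_n)+1$ lie over $q_n$. Moreover, $\mu_b(F_\varphi)\geq\varphi(\pi(b))$ for all $b\in B$.
\end{itemize}

Finally, let $W$ be the one-point compactification of a topological sum consisting of $\aleph_0$ copies of each $C_n$ and of $\aleph_0$ isolated points. The components of $Z$ and $W$ have dimension at most one, so these compacta are one-dimensional.

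Call a compactum $X$ {\em standard} if it is a sum of a space $X^\circ=F_{\varphi_1}\oplus\dots\oplus F_{\varphi_c}$ and finitely many copies of $W$. Its {\em mass} is the function $\varphi_X=\varphi_1+\dots+\varphi_c$. The sum of the measures $\mu_b$ on the summands of $X^\circ$ is again denoted by $\mu_b$. The summand $W$ contains infinitely many copies of each $C_n$, so the mass cannot be found by counting the copies of a single continuum. Nevertheless, supports detect it.

\begin{pro}\label{mass}
If $X$ and $Y$ are standard and $Y\prec X$, then $\varphi_Y\leq\varphi_X$.
\end{pro}

\begin{proof}
Suppose not. Then there are a non-empty clopen set $V\subset\Delta$ and numbers $t,t'$ with $\varphi_X<t<t'<\varphi_Y$ on $V$. Let $Y_i$ and $\Phi_i$ witness $Y\prec X$. The set $X^\circ$ and the components of $X\setminus X^\circ$ form a countable closed cover of $X$. Splitting each $Y_i$ into countably many closed sets, we may assume that every map in $\Phi_i$ takes its values in one member of this cover.

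Put $G_k=Y^\circ\cap(Y_1\cup\dots\cup Y_k)$. By (2.5) and (2.7), the sets
$$\{b\in\pi^{-1}(V):\mu_b(G_k)\geq t'\},\qquad k\in\N,$$
are closed and cover $\pi^{-1}(V)$. Fix $k$ for which this set has non-empty interior. By (2.4), it contains $\pi^{-1}(q_n)$ for infinitely many $n$. The maps in $\Phi_1\cup\dots\cup\Phi_k$ meet only finitely many components of $X\setminus X^\circ$. So we can choose such an $n$ for which none of these components is one of the copies of $C_n$, and for which
$$2^{n-1}t'>2^{n-1}t+c,$$
where $c$ is the number of summands of $X^\circ$.

Write the part of $Y^\circ$ over $q_n$ as $C_n\times\Gamma$ with $\Gamma$ finite. There are finitely many closed sets $\{z\in C_n:(z,\gamma)\in Y_i\}$ with $\gamma\in\Gamma$ and $i\leq k$. Some non-empty open subset of $C_n$ is contained in or disjoint from each of them, and by (2.2) it contains a non-degenerate continuum $C$. Let $\Gamma'$ be the set of those $\gamma$ for which $C\times\{\gamma\}\subset Y_{i(\gamma)}$ for some $i(\gamma)\leq k$. By (2.6), $|\Gamma'|\geq2^{n-1}t'$.

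For $\gamma\in\Gamma'$ and $\phi\in\Phi_{i(\gamma)}$, the map $\phi(\cdot,\gamma)$ sends $C$ into a component of $X$. So it is either constant, or the inclusion of $C$ into one of the copies of $C_n$ in $X^\circ$. By (2.7), there are at most $2^{n-1}t+c$ such copies. Let $c'$ be the number of the constant maps. For a finite set $E\subset C$, condition (H) applied to $E\times\Gamma'$ gives
$$|E|\cdot2^{n-1}t'\leq|E|\cdot(2^{n-1}t+c)+c'.$$
This is false when $E$ is large.
\end{proof}

\section{Preliminary results on absorbing sets}

Let $s=\R^{\N}$ and $Q=[-\infty,\infty]^{\N}$, and let $\sigma\subset s$ be the space of finitely supported sequences. Any other countably infinite index set may replace $\N$. We use the classical theorem that every homeomorphism between compact subsets of $s$ extends to a homeomorphism of $Q$ mapping $s$ onto $s$, see \cite[Chapter 5]{vM}. A map between subsets of products with first factor $M$ is a map {\em over $M$} if it preserves the first coordinate.

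\begin{lem}\label{extend}
Let $M$ be a compactum. Every homeomorphism $e:K\to K'$ over $M$ between compact subsets of $M\times s$ extends to a homeomorphism of $M\times Q$ over $M$ which maps $M\times s$ onto itself.
\end{lem}

\begin{proof}
This is Klee's trick with a parameter. Identify $(Q,s)$ with $(Q\times Q,s\times s)$. Applying the classical theorem to the projections of $K$ and $K'$, we may assume that $K\subset M\times s\times\{0\}$ and $K'\subset M\times\{0\}\times s$. Write
$$e(m,u,0)=(m,0,\alpha(m,u)),\qquad e^{-1}(m,0,v)=(m,\beta(m,v),0),$$
and extend $\alpha$ and $\beta$ to continuous maps $M\times Q\to s$. The required extension is the map $(m,u,v)\mapsto(m,u,v+\alpha(m,u))$ followed by $(m,u,v)\mapsto(m,u-\beta(m,v),v)$.
\end{proof}

Call $N\subset M\times s$ {\em admissible} if it is an $F_{\sigma\delta}$-set and $M\times\sigma\subset N\subset M\times\Sigma$ for some $\sigma$-compact set $\Sigma\subset s$. For example, $M\times c_0$ is admissible.

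\begin{lem}\label{universal}
Let $M$ be a compactum and $N\subset M\times s$ be admissible. Let $K_0\subset K$ be compact subsets of $M\times s\times s$, let $S\subset K$ be an $F_{\sigma\delta}$-set, and let $n\in\N$. Then there is an embedding $e:K\to M\times s\times s$ over $M$ such that:
\begin{itemize}
\item $e$ is the identity on $K_0$;
\item $e$ preserves the first $n$ coordinates of both factors $s$;
\item for $x\in K\setminus K_0$ we have $e(x)\in N\times c_0$ if and only if $x\in S$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a metric $\rho\leq1$ on $K$, with the convention $\rho(x,\varnothing)=1$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[1,2]$ and to $0$ on $\{0\}\cup[3,\infty)$. Write $S=\bigcap_j\bigcup_iS_{j,i}$, where the sets $S_{j,i}$ are closed and increase with $i$. For fixed $j$, consider the numbers $\chi(l\rho(x,S_{j,i}))$ with $i,l\in\N$. If $x\in\bigcup_iS_{j,i}$, only finitely many of them are non-zero. Otherwise infinitely many of them equal $1$.

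Take continuous functions $\zeta_j:K\to[0,1]$ such that every tail of $(\zeta_j)$ separates points. List the functions $2^{-j}\chi(l\rho(\cdot,S_{j,i}))$ and $2^{-j}\zeta_j$ in one sequence $\xi=(\xi_i)$. Then $\xi(x)\in c_0$ if and only if $x\in S$, and every tail of $\xi$ separates points.

Write points of $K$ as $x=(m,u,v)$ and choose $R_i>\max_K|v_i|$. Put
$$\delta(x)=\min\{1/(n+1),\rho(x,K_0)\},\qquad w_i(x)=\min\{1,i\delta(x)\}.$$
Define $e(x)=(m,u',v')$ by keeping the coordinates with $i\leq n$ and setting, for $i>n$,
$$u_i'=(1-w_i(x))u_i,\qquad v_i'=(1-w_i(x))v_i+w_i(x)\xi_i(x)+R_i\chi(i\delta(x)).$$
The map $e$ is continuous and is the identity on $K_0$. If $x\notin K_0$, then $u_i'=0$ and $v'_i=\xi_i(x)$ for all large $i$. This gives the third property, and shows that $e$ is injective on $K\setminus K_0$. Also, for $x\notin K_0$ there is $i>n$ with $i\delta(x)\in[1,2]$. Then $v_i'\geq R_i$, so $e(x)\notin K_0$. Hence $e$ is an embedding.
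\end{proof}

\begin{lem}\label{unique}
If $M$ is a compactum and $N,N'\subset M\times s$ are admissible, then $N\times c_0$ and $N'\times c_0$ are homeomorphic over $M$.
\end{lem}

\begin{proof}
Put $A=N\times c_0$ and $A'=N'\times c_0$. These are $F_{\sigma\delta}$-sets, and both are contained in the union of a sequence of compact sets $K_j\subset M\times s^2$. We construct homeomorphisms $H_k$ of $M\times Q^2$ over $M$ which map $M\times s^2$ onto itself, and increasing compact sets $L_k\subset M\times s^2$, such that:
\begin{itemize}
\item[(1)] $H_k(L_k\cap A)=H_k(L_k)\cap A'$ and $H_{k+1}|L_k=H_k|L_k$;
\item[(2)] $K_j\subset L_{2j-1}$ and $K_j\subset H_{2j}(L_{2j})$;
\item[(3)] $H_{k+1}$ and $H_{k+1}^{-1}$ are $2^{-k}$-close to $H_k$ and $H_k^{-1}$, respectively.
\end{itemize}
Start with $H_0=\mathrm{id}$ and $L_0=\varnothing$. If $k+1=2j-1$, put $L_{k+1}=L_k\cup K_j$ and apply Lemma \ref{universal} to $N'$ with
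$$K=H_k(L_{k+1}),\qquad K_0=H_k(L_k),\qquad S=H_k(L_{k+1}\cap A).$$
Extend the resulting embedding to a homeomorphism $h$ by Lemma \ref{extend}, treating the $2n$ preserved coordinates as part of the base. Put $H_{k+1}=h\circ H_k$. Since $H_k^{-1}$ is uniformly continuous, (3) holds if $n$ is large enough. If $k+1=2j$, do the same with $H_k^{-1}$ and $H_k(L_k)$ in place of $H_k$ and $L_k$, interchanging $N$ and $N'$.

By (3), the maps $H_k$ converge uniformly to a homeomorphism $H$ over $M$. It agrees with $H_k$ on $L_k$, so (1) and (2) give $H(A)=A'$.
\end{proof}

We write $E\simeq E'$ if $E\times c_0\approx E'\times c_0$. The next proposition transfers Lemma \ref{unique} to non-metrizable bases. It applies to every subspace $P$ of a countable product of function spaces over compacta, since such a space has a countable network.

\begin{pro}\label{fibers}
Let $P$ be a space with a countable network. Let $\Sigma\supset\sigma$ be a $\sigma$-compact linear subspace of $s$, and let $\theta^0:P\to\Sigma$ be continuous. Suppose that $\mathcal N\subset P\times\Sigma$ is an $F_{\sigma\delta}$-subset of $P\times s$ which contains $(p,\theta)$ whenever $\theta-\theta^0(p)\in\sigma$. Then $\mathcal N\simeq P$.
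\end{pro}

\begin{proof}
After a translation in each fiber we may assume that $\theta^0=0$. The space $P\times s$ is hereditarily Lindel\"of. So each of its open subsets is a countable union of sets $U\times V$, where $U$ is a cozero set and $V$ is open. Hence there are a continuous map $\nu:P\to M=[0,1]^{\N}$ and an $F_{\sigma\delta}$-set $N\subset M\times s$ with $\mathcal N=(\nu\times\mathrm{id})^{-1}(N)$. Replacing $N$ by $(N\cap(M\times\Sigma))\cup(M\times\sigma)$, we may assume that $N$ is admissible.

Lemma \ref{unique} gives a homeomorphism $(m,\theta,v)\mapsto(m,H(m,\theta,v))$ of $N\times c_0$ onto $M\times c_0\times c_0$. Then $(p,\theta,v)\mapsto(p,H(\nu(p),\theta,v))$ is a homeomorphism of $\mathcal N\times c_0$ onto $P\times c_0\times c_0\approx P\times c_0$.
\end{proof}

For a sequence of compacta $D_k$ put $\Pi=\prod_kC_p(D_k)$. Let $\Pi^0$ be its subspace of sequences $(g_k)$ with $\|g_k\|\to0$, called the {\em $c_0$-sum} of the spaces $C_p(D_k)$. Let $\Pi_+$ and $\Pi^0_+$ be the subsets of $\Pi$ and $\Pi^0$ where all $g_k$ are strictly positive. Passing between $c_0$-sums and products is the phenomenon behind the example of \cite{GK}. We need it in the following form.

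\begin{lem}\label{sums}
$\Pi^0\simeq\Pi\simeq\Pi^0_+$.
\end{lem}

\begin{proof}
For a real matrix $\theta=(\theta_{k,i})_{k\geq1,i\geq0}$, let $\psi_k^\theta:\R\to\R$ be the continuous odd function with slope $2^{\theta_{k,i}}$ on $[i,i+1]$. Let $\Sigma$ consist of all $\theta$ with $\sup|\theta_{k,i}|/(k+i)<\infty$, and put
$$\mathcal N=\{(g,h,\theta)\in\Pi\times\Pi^0\times\Sigma:h_k=\psi^\theta_k\circ g_k\text{ for all }k\}.$$

The map $(g,h,\theta)\mapsto(g,\theta)$ is a homeomorphism of $\mathcal N$ onto the $F_{\sigma\delta}$-subset of $\Pi\times\Sigma$ defined by $\|\psi_k^\theta\circ g_k\|\to0$. If $\theta_{k,i}=-k-i$ for all but finitely many pairs $(k,i)$, then $|\psi^\theta_k|\leq2^{1-k}$ for large $k$, so this condition holds. By Proposition \ref{fibers}, $\mathcal N\simeq\Pi$.

The map $(g,h,\theta)\mapsto(h,\theta)$ is also an embedding, because $(\psi_k^\theta)^{-1}(t)$ is continuous in $(t,\theta)$ wherever it is defined. Its image consists of the pairs such that for every $k$ there is $i$ with $\|h_k\|\leq\psi_k^\theta(i)$. This is an $F_{\sigma\delta}$-set containing $\Pi^0\times\sigma$, so $\mathcal N\simeq\Pi^0$.

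The same argument with positive functions gives $\Pi_+\simeq\Pi_+^0$. Finally, $\Pi_+\approx\Pi$ by taking logarithms.
\end{proof}

\section{Proofs}

\textit{Proof of Theorem \ref{absorb}.}
By Lemma \ref{sums}, it suffices to show that $C_p(A)\times\Pi^0_+\simeq\Pi^0_+$. We will describe a function $f\in C(A)$ by approximations $m_k$ together with error bounds $r_k\in C(D_k)$. The space of all such descriptions will be parametrized in two ways, and Proposition \ref{fibers} will apply to both.

Fix a metric $\rho$ on $A$. For each $k$ choose a finite set $A_k\subset A$ and a partition of unity $\{u_{k,z}:z\in A_k\}$ such that $u_{k,z}$ vanishes outside the $1/k$-ball about $z$. A {\em parameter} is a family $\theta=(\tau_k,c_{k,z})_{k\in\N,z\in A_k}$ of real numbers. Let $\Sigma$ be the set of parameters with $\sup|\tau_k|/k<\infty$ and $\sup|c_{k,z}|<\infty$. Put
$$\lambda_k=\frac1{1+2^{\tau_k}}\in(0,1),\qquad p_k=\sum_{z\in A_k}c_{k,z}u_{k,z}.$$

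Given a parameter $\theta$ and $r=(r_k)\in\Pi_+$, we define functions $m_k\in C(A)$ by induction, starting with $m_0=0$. For $j<k$, $e\in\mathcal E_j$ and $F=e(D_j)$, use (2.1) to define
\begin{align*}
a_{k,j,e}&=\Lambda_F(m_j|F-r_j\circ e^{-1})-k\rho(\cdot,F),\\
b_{k,j,e}&=\Lambda_F(m_j|F+r_j\circ e^{-1})+k\rho(\cdot,F).
\end{align*}
Put
$$a_k=\min\{m_{k-1},\max_{j,e}a_{k,j,e}\},\qquad b_k=\max\{m_{k-1},\min_{j,e}b_{k,j,e}\},$$
with $a_1=-\infty$ and $b_1=+\infty$. Thus $a_k\leq m_{k-1}\leq b_k$. Let $\widehat p_k(x)$ be the point of $[a_k(x),b_k(x)]$ nearest to $p_k(x)$, and set
$$m_k=(1-\lambda_k)m_{k-1}+\lambda_k\widehat p_k.$$
The function $m_k$ depends only on $\theta$ and $r_1,\dots,r_{k-1}$. Each value $m_k(x)$ is a continuous function of finitely many coordinates of $\theta$ and finitely many values of $r_1,\dots,r_{k-1}$. Hence $(r,\theta)\mapsto m_k$ is continuous into $C_p(A)$.

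\begin{claim}
If $j\leq k$ and $e\in\mathcal E_j$, then
$$|m_k-m_j|\circ e\leq\Big(1-\prod_{i=j+1}^k(1-\lambda_i)\Big)r_j.$$
\end{claim}
Let $x=e(d)$, and let $I$ be the closed interval with center $m_j(x)$ and radius $r_j(d)$. For $i>j$ its endpoints are $a_{i,j,e}(x)$ and $b_{i,j,e}(x)$. If $m_{i-1}(x)\in I$, then $a_i(x)$ and $b_i(x)$ belong to $I$, and so does $\widehat p_i(x)$. Therefore $m_i(x)\in I$, and its distance to either endpoint of $I$ is at least $1-\lambda_i$ times that of $m_{i-1}(x)$. The claim follows by induction. $\diamondsuit$

Let $\mathcal N$ be the set of all $(f,r,\theta)\in C_p(A)\times\Pi_+^0\times\Sigma$ such that $\|m_k-f\|\to0$ and all the functions
\begin{equation}\label{slack}\tag{$*$}
r_k'=r_k-\max_{e\in\mathcal E_k}|f-m_k|\circ e
\end{equation}
are strictly positive.

\begin{claim}
$\mathcal N\simeq\Pi_+^0$.
\end{claim}
On $\mathcal N$, the function $f$ is determined by $(r,\theta)$. We check that it depends continuously on $(r,\theta)$. Fix a point $(\bar f,\bar r,\bar\theta)\in\mathcal N$ with approximations $\bar m_k$, a point $x\in A$ and $\varepsilon>0$. By the covering hypothesis, and since $\|\bar r_k\|\to0$, there are $k$, $e\in\mathcal E_k$ and $d\in D_k$ with $x=e(d)$ and $\bar r_k(d)<\varepsilon$. For $(r,\theta)$ close to $(\bar r,\bar\theta)$ we have $r_k(d)<\varepsilon$ and $|m_k(x)-\bar m_k(x)|<\varepsilon$. Positivity in $(*)$ then gives $|f(x)-\bar f(x)|<3\varepsilon$.

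So $\mathcal N$ is homeomorphic to its projection $\mathcal N_1\subset\Pi_+^0\times\Sigma$. A pair $(r,\theta)\in\Pi_+^0\times\Sigma$ belongs to $\mathcal N_1$ exactly when the following two conditions hold:
\begin{itemize}
\item the sequence $(m_k)$ is uniformly Cauchy;
\item for every $j$ there is $i$ such that $|m_k-m_j|\circ e\leq r_j-1/i$ for all $k\geq i$ and all $e\in\mathcal E_j$.
\end{itemize}
Both are $F_{\sigma\delta}$ conditions.

Suppose that $\tau_k=k$ and $c_{k,z}=0$ for all large $k$, and let $r\in\Pi_+^0$ be arbitrary. Then $\sum\lambda_k<\infty$. For large $k$ the value $\widehat p_k(x)$ lies between $m_{k-1}(x)$ and $0$, so
$$\|m_k\|\leq\|m_{k-1}\|\quad\text{and}\quad\|m_k-m_{k-1}\|\leq\lambda_k\|m_{k-1}\|.$$
Hence $(m_k)$ converges uniformly to some $f\in C(A)$. Since $\prod_i(1-\lambda_i)>0$, Claim 1 shows that the functions in $(*)$ are strictly positive. Thus $(r,\theta)\in\mathcal N_1$. Proposition \ref{fibers}, with the constant map $\theta^0$ given by $\tau_k=k$ and $c_{k,z}=0$, yields $\mathcal N_1\simeq\Pi_+^0$. $\diamondsuit$

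\begin{claim}
$\mathcal N\simeq C_p(A)\times\Pi_+^0$.
\end{claim}
The map $(f,r,\theta)\mapsto(f,r',\theta)$ sends $\mathcal N$ continuously into $C_p(A)\times\Pi_+^0\times\Sigma$. Conversely, let $f\in C(A)$, $r'\in\Pi_+^0$ and a parameter $\theta$ be given. The definition of $m_k$ and formula $(*)$ determine $m_1,r_1,m_2,r_2,\dots$ one after another, continuously in $(f,r',\theta)$. If $\|m_k-f\|\to0$, then $r\in\Pi_+^0$. Therefore $\mathcal N$ is homeomorphic to the $F_{\sigma\delta}$-set
$$\mathcal N_2=\{(f,r',\theta)\in C_p(A)\times\Pi_+^0\times\Sigma:\|m_k-f\|\to0\}.$$

Suppose that $\tau_k=0$ and $c_{k,z}=f(z)$ for all large $k$ and all $z\in A_k$. Then $\lambda_k=1/2$ for large $k$, and $\|p_k-f\|\to0$. Let $\omega$ be the modulus of continuity of $f$, and put
$$\varepsilon_k=\sup_{t\geq0}\,(\omega(3t)-kt).$$
Clearly, $\varepsilon_k\geq0$ and $\varepsilon_k\to0$. For $j<k$, $e\in\mathcal E_j$ and $F=e(D_j)$, formula $(*)$ gives $m_j+r_j\circ e^{-1}\geq f$ on $F$. So, by (2.1),
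$$b_{k,j,e}\geq\Lambda_F(f|F)+k\rho(\cdot,F)\geq f-\varepsilon_k.$$
Hence $b_k\geq f-\varepsilon_k$, and in the same way $a_k\leq f+\varepsilon_k$. It follows that $\|\widehat p_k-f\|\leq\max\{\|p_k-f\|,\varepsilon_k\}$, which tends to $0$. For large $k$ we have
$$\|m_k-f\|\leq\tfrac12\|m_{k-1}-f\|+\tfrac12\|\widehat p_k-f\|,$$
so $\|m_k-f\|\to0$. Thus Proposition \ref{fibers} applies to $\mathcal N_2$, with $\theta^0(f,r')$ given by $\tau_k=0$ and $c_{k,z}=f(z)$. $\diamondsuit$

Claims 2 and 3 complete the proof. $\Box$

\medskip
\textit{Proof of Theorem \ref{main}.}
Let $L=Z\oplus W$. We first show that $C_p(L)\approx C_p(L)^{\N}$.

The set $B\times\{0\}$ is a retract of $Z$. Its complement is the disjoint union of the non-empty compact open sets
$$Z_i=\{(b,x)\in Z:x_i=1\text{ and }x_j=0\text{ for }j<i\}.$$
Hence $C_p(Z)$ is linearly homeomorphic to the product of $C_p(B)$ and the $c_0$-sum of the spaces $C_p(Z_i)$. Similarly, $C_p(W)$ is linearly homeomorphic to the $c_0$-sum of the function spaces of the summands used to define $W$. Let $(D_k)$ list all the sets $Z_i$ and all these summands. Then $C_p(L)\cong C_p(B)\times\Pi^0$. Infinitely many $D_k$ are points, so $C_p(L)\cong C_p(L)\times c_0$.

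We assign to each $D_k$ a finite family of embeddings into $L$.
\begin{itemize}
\item If $D_k=Z_i$, take the $2^i$ maps
$$(b,x)\mapsto\kappa\big(b,(w_1,\dots,w_i,x_{i+1},x_{i+2},\dots)\big),\qquad w\in\{0,1\}^i.$$
They are embeddings, and their images cover the part of $Z$ over $U_i$.
\item If $D_k$ is the $j$-th copy of $C_n$ in $W$, take homeomorphisms onto all the $2^{n-1}$ copies of $C_n$ in $Z$ and onto the first $j$ copies in $W$.
\item If $D_k$ is the $j$-th isolated point of $W$, map it to each of the first $j$ isolated points of $W$ and to the point at infinity.
\end{itemize}
Every point of $L$ is covered for infinitely many $k$. For the points of $Z$ which lie over no $q_n$, this follows from the first item, because their projections to $\Delta$ belong to infinitely many $U_i$. For all other points it follows from the last two items.

Let $S=\{s_1,s_2,\dots\}$ be a convergent sequence together with its limit, and let $A=L\times S$. Let $\mathcal E_k$ consist of the maps $d\mapsto(e(d),s_j)$, where $j\leq k$ and $e$ is one of the embeddings assigned to $D_k$. Theorem \ref{absorb} applies and gives $C_p(A)\times\Pi\simeq\Pi$. The space $C_p(A)$ is linearly homeomorphic to the $c_0$-sum of countably many copies of $C_p(L)$. So, by Lemma \ref{sums},
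$$C_p(L)\simeq C_p(B)\times\Pi\simeq C_p(B)\times\Pi\times C_p(A)\simeq C_p(L)\times C_p(L)^{\N}.$$
Both ends are linearly homeomorphic to their products with $c_0$. Hence $C_p(L)\approx C_p(L)^{\N}$, and therefore $C_p(L)^n\approx C_p(L)^{\N}$ for all $n$.

The power $C_p(L)^n$ is the function space of the sum of $n$ copies of $L$, which is a standard compactum of constant mass $n$. By Propositions \ref{supports} and \ref{mass}, $C_p(L)^m$ and $C_p(L)^n$ are not uniformly homeomorphic for $m\neq n$.

It remains to replace $L$ by an $l$-equivalent one-dimensional continuum. Choose finite sets $N_0\subset N_1\subset\dots\subset L$ such that $N_0$ is a point and $N_k$ is a $2^{-k}$-net for $k\geq1$. Fix distinct points $a,b\in C_1$. For each $k\geq1$ and $x\in N_k\setminus N_{k-1}$, attach to $L$ a new copy of $C_1$, gluing $a$ to $x$ and $b$ to a nearest point of $N_{k-1}$. Metrize the union so that the diameters of these copies tend to $0$. We get a compactum $X$ in which the union of the new copies is connected and dense. So $X$ is a continuum, and $\dim X=1$ by the countable sum theorem.

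By (2.1), $C_p(X)\cong C_p(L)\times E$, where $E$ is the $c_0$-sum of countably many copies of $\{f\in C_p(C_1):f(a)=f(b)=0\}$. We have $E\cong E\times E$. Moreover, $E$ is a linear factor of the $c_0$-sum of copies of $C_p(C_1)$, and hence of $C_p(L)$. Therefore $C_p(X)\cong C_p(L)$. $\Box$

\medskip
\textit{Proof of Theorem \ref{family}.}
Put $X_\varphi=L\oplus F_\varphi$. This is a standard compactum of mass $1+\varphi$. Since $F_\varphi$ is closed in $L$, (2.1) shows that $C_p(F_\varphi)$ is a factor of $C_p(L)$. So $C_p(L)^{\N}\times C_p(F_\varphi)\cong C_p(L)^{\N}$, and by the previous proof
$$C_p(X_\varphi)\approx C_p(L)^{\N}\times C_p(F_\varphi)\approx C_p(L).$$

If $\psi\leq\varphi$, then $X_\psi$ is a closed subset of $X_\varphi$. The inclusion gives (d), and the restriction operator gives (b) and (c), by (2.1). Conversely, each of (b), (c), (d) implies $X_\psi\prec X_\varphi$; for (b) and (c) this is Proposition \ref{supports}. Then $\psi\leq\varphi$ by Proposition \ref{mass}. $\Box$

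\medskip
These results do not classify the spaces $C_p(X)$ over all compacta. Theorem \ref{family} shows that $t$-equivalent compacta need not admit a piecewise continuous bijection. We do not know whether $u$-equivalent compacta always admit one.

\end{document}
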